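\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\full}{\mathsf{full}}
\newcommand{\halt}{\mathsf{stop}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm}{Theorem}

\begin{document}
\title[Cobham's theorem for GDIFS with real ratios]{Cobham's theorem for graph directed iterated function systems with real contraction ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

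\begin{abstract}
Charlier, Leroy and Rigo proved that a compact subset of $\R^n$ generated by two graph directed systems with integer digits and multiplicatively independent integer bases is a finite union of polytopes. We extend this to arbitrary similarities and real ratios under a finite type condition. The extension applies to the Rauzy fractal and to all pairs of independent Pisot bases. We also determine the pairs of Pisot bases for which the conclusion holds for every bounded set accepted by B\"uchi automata. We then allow arbitrary real digits and arbitrary overlaps. A set generated in two independent real bases still has integer dimension, and it is a finite union of polytopes if the bases are coprime in a suitable sense. For integer bases this is sharp: there is a counterexample on the line whenever the bases have a common factor.
\end{abstract}

\maketitle

\section{Introduction}

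A graph directed iterated function system (GDIFS) is a finite directed graph whose edges carry contracting similarities $S_e$ of $\R^n$. It determines a unique list of nonempty compact sets such that
\begin{equation}\label{eq:att}
K_u=\bigcup_{e\colon u\to v}S_e(K_v)
\end{equation}
for every vertex $u$ \cite{MW88}. A graph with one vertex gives an ordinary iterated function system (IFS). For a real $\beta>1$, we call a set \emph{$\beta$-directed} if it is the union of some of the $K_u$ for a system with $S_e(x)=(x+a_e)/\beta$. The vectors $a_e\in\R^n$ are the \emph{digits}.

Two numbers $\beta,\gamma>1$ are \emph{(multiplicatively) independent} if $\log\beta/\log\gamma\notin\Q$. By Cobham's theorem \cite{Cob69}, a set of integers recognized by finite automata in two independent integer bases is ultimately periodic. One likewise expects that only very simple sets can be generated with two independent contraction ratios. On the line, the basic result is the following.

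\begin{thm}[Feng and Wang \cite{FW09}]
Suppose that two homogeneous IFSs on $\R$ satisfy the open set condition and have the same attractor, which is not a finite union of intervals. Then the moduli of their ratios are rational powers of each other.
\end{thm}

Elekes, Keleti and M\'ath\'e \cite{EKM10} obtained a version in $\R^n$ under strong separation. There has since been much progress on the related problem of embedding one self-similar Cantor set into another \cite{FHR14,Shm19,Wu19,AHW}. For graph directed sets of any dimension, the reference result is the next one. It settled a conjecture of Adamczewski and Bell \cite{AB11}, also proved by Chan and Hare \cite{CH14}, and it rests on the work of Boigelot, Brusten, Bruy\`ere and Leroux on automata \cite{BB09,BBB10,BBL09}.

\begin{thm}[Charlier, Leroy and Rigo \cite{CLR15}]
Let $b,b'\ge2$ be independent integers. A set that is both $b$-directed and $b'$-directed, with integer digits, is a finite union of rational polytopes.
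\end{thm}

The paper \cite{CLR15} links GDIFSs to B\"uchi automata in Pisot bases, but proves a Cobham theorem only for integer bases. It ends by observing that nothing of the kind is known for the Rauzy fractal. The closest later work that we know of is by Hieronymi, Manthe and Schulz \cite{HMS}. They prove a Cobham theorem for sets of reals recognized in two irrational bases, in a setting where the two number fields meet only in $\Q$, such as two different quadratic fields. Discrete analogues in number fields appear in \cite{BFY,CS26}.

The natural statement to aim for is that a set which is $\beta$-directed and $\gamma$-directed, for \emph{any} independent reals $\beta,\gamma$ and with \emph{no} assumption on digits or overlaps, is a finite union of polytopes. We show that this is false, already for the bases $6$ and $10$, and that it becomes true under either a geometric or an arithmetic hypothesis. Table~\ref{tab} collects the results.

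\begin{table}[h]
\centering\small
\begin{tabular}{|p{3.9cm}|p{3.9cm}|p{4.2cm}|c|}
\hline
Sets & Ratios or bases & Conclusion & Theorem\\ \hline\hline
compact, of finite type (rotations allowed) & any, independent & polyhedral & \ref{thm:ft}\\ \hline
compact, accepted by B\"uchi automata & Pisot, independent & polyhedral over $\Q(\beta)\cap\Q(\gamma)$ & \ref{thm:pisot}\\ \hline
bounded, accepted by B\"uchi automata & Pisot, independent & the same, if and only if the fields or the prime divisors differ & \ref{thm:pisot}\\ \hline
directed, any digits & real, independent & integer dimension & \ref{thm:dim}\\ \hline
directed, any digits & real, coprime & polyhedral & \ref{thm:coprime}\\ \hline
directed, any digits & integers, not coprime & counterexample & \ref{thm:counter}\\ \hline
\end{tabular}
\medskip
\caption{Summary of the results.}\label{tab}
\end{table}

Theorem~\ref{thm:pisot} contains the theorem of Charlier, Leroy and Rigo, with a proof that uses no earlier Cobham-type theorem. Its second part extends to all Pisot bases the prime factor criterion found for integer bases in \cite{BBB10,BBL09}. The coprimality in Theorem~\ref{thm:coprime} is the usual one for integers, and for a given $\beta$ it holds for all but countably many $\gamma$.

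Some of our tools are borrowed. What we call corners are the singular points of B\`es and Choffrut \cite{BC22}, and Lemma~\ref{lem:corners} is a variant of their criterion. Scale invariance at an extreme point is exploited in \cite{FW09,BB09}. Passing from dilations to translations goes back to \cite{BB09}, and centres of affine symmetries are also compared in \cite{CS26}. We use the argument of Cartan's closed subgroup theorem, the stationary strategies of discounted dynamic programming, and a choice of digits in the spirit of Schmidt's game.

Section~\ref{sec:def} contains the definitions. Sections~\ref{sec:ft} and~\ref{sec:pisot} treat sets of finite type and Pisot bases. Sections~\ref{sec:dim} and~\ref{sec:coprime} give the positive results for arbitrary digits, and Section~\ref{sec:counter} the counterexample.

\section{Directed sets, finite type and corners}\label{sec:def}

\subsection{Directed sets}
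Every vertex of a GDIFS is assumed to have an outgoing edge. For a path $w=e_1\cdots e_k$ ending at $v$, we put $S_w=S_{e_1}\circ\cdots\circ S_{e_k}$ and call $S_w(K_v)$ a \emph{piece}. An infinite path $e_1e_2\cdots$ \emph{codes} the point $\lim_k S_{e_1\cdots e_k}(0)$, and $K_u$ is the set of points coded by the paths starting at $u$.

A \emph{flat} is an affine subspace, and a \emph{polytope} is the convex hull of a finite set. A set is \emph{polyhedral} (\emph{over} a field $F\subset\R$) if it is a finite union of relative interiors of polytopes (with vertices in $F^n$). A compact set is thus polyhedral exactly when it is a finite union of polytopes. The \emph{cells} of a finite family of hyperplanes are the relatively open convex sets into which it partitions $\R^n$. Homotheties have positive ratio, and balls $B(x,r)$ are open. A map $h$ \emph{preserves $X$ on $U$} if $u\in X\Leftrightarrow h(u)\in X$ for all $u\in U$.

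\begin{facts}\label{facts}
The $\beta$-directed sets are closed under finite unions and invertible affine maps. They include the $\beta^N$-directed sets, for $N\ge1$, and all polytopes.
\end{facts}

\begin{proof}
For the first three claims, take disjoint unions of graphs, conjugate the maps, and subdivide the edges. A simplex in $\R^n$ is the union of its images under the homotheties of ratio $\beta^{-1/N}$ centred at its vertices, as soon as $\beta^{-1/N}\ge n/(n+1)$. Iterating $N$ times shows that it is $\beta$-directed.
\end{proof}

\subsection{Sets of finite type}

\begin{definition}
Let $\Gamma$ be a subgroup of $\R_{>0}$. A bounded set $X\subset\R^n$ is \emph{of finite type over $\Gamma$} if there are $C\ge1$ and finitely many bounded sets, the \emph{models}, with the following property. For all $x\in\overline X$ and $r\in(0,1)$, there are a model $M$ and a similarity $f$, the \emph{chart}, with ratio in $\Gamma\cap[r/C,Cr]$, such that $X\cap B(x,r)=f(M)\cap B(x,r)$.
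\end{definition}

The name comes from the following criterion, a form of the finite type condition of Ngai and Wang \cite{NW01}. Let bounded sets $K_v$ satisfy \eqref{eq:att}, and let $X=\bigcup_{v\in I}K_v$. For $0<r<1$, let $\mathcal W_r$ be the set of paths from $I$ that are stopped as soon as the ratio of $S_w$ is at most $r$.

\begin{lemma}\label{lem:neighbours}
Let $0<\delta\le1$. Suppose that only finitely many maps $S_w^{-1}S_{w'}$ arise from paths $w,w'$ that lie in a common $\mathcal W_r$ and whose pieces are at distance less than $\delta r$. Then $X$ is of finite type over the group generated by the ratios of the $S_e$.
\end{lemma}

\begin{proof}
For $r\ge\delta$ use the model $X$. Otherwise choose $w\in\mathcal W_{r/\delta}$ whose piece has $x$ in its closure. Take $S_w$ as chart and, as model, the preimage under $S_w$ of the union of the pieces of $\mathcal W_{r/\delta}$ that meet $B(x,r)$.
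\end{proof}

For example, each $K_u$ is of finite type if the unions in \eqref{eq:att} are disjoint unions of compact sets (strong separation).

Let $X$ be of finite type and $x\in\overline X$. By compactness, any sequence of radii tending to $0$ has a subsequence $(r_k)$ along which the model $M$ is constant and the charts
\[
f_k(u)=x+\rho_kO_k(u-y_k)
\]
satisfy the following: $\rho_k$ is strictly decreasing, the orthogonal maps $O_k$ converge to some $O$, and $y_k$ converges to some $y$, with $|y_k-y|<1/(4C)$. We call this a \emph{zoom} at $x$, with \emph{window} $\Omega=B(y,1/(2C))$. Since $f_k(\Omega)\subset B(x,r_k)$, we have
\[
u\in M\Leftrightarrow f_k(u)\in X\qquad(u\in\Omega).
\]

\subsection{Corners}
Let $V_x=V_x(X)$ be the set of vectors $v$ such that, in some neighbourhood of $x$, the indicator function $1_X$ is constant on every segment parallel to $v$. Broken lines show that $V_x$ is a vector space, and that in a small ball around $x$ the function $1_X$ agrees at any two points differing by an element of $V_x$. For $u$ in this ball we therefore have $V_x\subset V_u$, with equality if $u-x\in V_x$. We call $x$ a \emph{corner} of $X$ if $V_x=\{0\}$. Corners lie in $\partial X$. A polyhedral set is a union of cells of a finite family of hyperplanes, so it has finitely many corners. The converse also holds.

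\begin{lemma}\label{lem:corners}
A bounded set $X$ with finitely many corners, all in $F^n$, is polyhedral over $F$.
\end{lemma}

\begin{proof}
We first show, by induction on $\dim V_x$, that the flat $A=x+V_x$ is spanned by corners whenever $V_x\ne\R^n$. This is trivial in dimension $0$. Otherwise consider $S=\{u\in A: V_u=V_x\}$. It is nonempty, open in $A$, and bounded because it lies in $\partial X$. Hence its relative boundary spans $A$. A point $u$ of that boundary has $V_u\subsetneq V_x$, so $u+V_u$ is a subset of $A$ spanned by corners. The claim follows.

Choose finitely many hyperplanes defined over $F$ such that every proper flat spanned by corners is an intersection of some of them. If $x$ lies in a cell $\sigma$, then $\sigma\subset x+V_x$. So $1_X$ is locally constant, hence constant, on $\sigma$. Thus $X$ is a union of bounded cells.
\end{proof}

\section{If the set is of finite type, independence implies polyhedrality}\label{sec:ft}

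Here the similarities may have different ratios and arbitrary orthogonal parts.

\begin{theorem}\label{thm:ft}
Let $\Gamma,\Gamma'$ be subgroups of $\R_{>0}$ with $\Gamma\cap\Gamma'=\{1\}$. A compact subset of $\R^n$ that is of finite type over both $\Gamma$ and $\Gamma'$ is a finite union of polytopes. More generally, a bounded set of finite type over both groups is polyhedral if it is both an $F_\sigma$ and a $G_\delta$.
\end{theorem}

Comparing the two families of charts produces local symmetries close to the identity.

\begin{lemma}\label{lem:sym}
Let $X$ be a bounded set of finite type over $\Gamma$ and $\Gamma'$, where $\Gamma\cap\Gamma'=\{1\}$. For each $x\in\overline X$ there are an open neighbourhood $U$ of $x$ and similarities $g_k\to\mathrm{id}$, of ratio different from $1$, that preserve $X$ on $U$. If all charts are homotheties, so are the $g_k$.
\end{lemma}

\begin{proof}
Take zooms $(f_k)$ and $(f'_k)$ at $x$ for the two structures, with the same radii, and with models $M$ and $M'$. The maps $\phi_k=f_k'^{-1}f_k$ have ratios bounded away from $0$ and $\infty$ and send $y_k$ to $y'_k$. We may therefore assume that they converge to a similarity, so that $h_k=\phi_{k+1}^{-1}\phi_k$ tends to the identity. The ratio of $h_k$ is $(\rho_k/\rho_{k+1})/(\rho'_k/\rho'_{k+1})$. It is not $1$, since $\rho_k/\rho_{k+1}\in\Gamma\setminus\{1\}$ and $\rho'_k/\rho'_{k+1}\in\Gamma'$.

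For $u\in\Omega$ we have $u\in M\Leftrightarrow f_k(u)\in X\Leftrightarrow\phi_k(u)\in M'$. Put $\Omega_0=B(y,1/(4C))$. For large $k$ we have $h_k(\Omega_0)\subset\Omega$, and then $\phi_k=\phi_{k+1}h_k$ shows that $h_k$ preserves $M$ on $\Omega_0$. Take $U=f_1(\Omega_0)$ and $g_k=f_1h_kf_1^{-1}$.
\end{proof}

The Lie algebra $\mathfrak s$ of the similarity group consists of the vector fields $\xi(u)=\lambda u+Au+b$ with $\lambda=\lambda(\xi)\in\R$ and $A$ skew-symmetric. The map $\exp(t\xi)$ has ratio $e^{t\lambda}$. If $\lambda\ne0$, then $\lambda I+A$ is invertible and $\xi$ has exactly one zero. We say that $\xi$ is \emph{tangent} to $M$ on an open set $U$ if every orbit arc of $\xi$ that lies in $U$ and meets $M$ is contained in $M$.

\begin{lemma}\label{lem:limit}
Let $M$ be closed, $U$ open, and $\xi_k\to\xi$ in $\mathfrak s$. Then $\xi$ is tangent to $M$ on $U$ in each of these cases:
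\begin{enumerate}
\item every $\xi_k$ is tangent to $M$ on $U$;
\item $\exp(\varepsilon_k\xi_k)$ preserves $M$ on $U$, for some positive numbers $\varepsilon_k\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in M$, and suppose that $\exp(s\xi)u\in U$ for all $s$ between $0$ and $t$. The same holds for $\xi_k$ when $k$ is large. Hence $\exp(t_k\xi_k)u\in M$, where $t_k=t$ in the first case, and $t_k$ is the last multiple of $\varepsilon_k$ between $0$ and $t$ in the second. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ft}]
Assume first that $X$ is compact. We may replace the models by their closures. By Lemma~\ref{lem:corners}, it suffices to show that each $x\in X$ has a neighbourhood containing at most one corner.

Let $\xi_1,\dots,\xi_d$ be a maximal linearly independent family of fields that are tangent to $X$ near $x$, and let $\mathfrak m$ be a complement of their span in $\mathfrak s$. By the inverse function theorem, the maps of Lemma~\ref{lem:sym} can be written, for large $k$, as
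\[
g_k=\exp(t_{k,1}\xi_1)\cdots\exp(t_{k,d}\xi_d)\exp(\zeta_k),\qquad t_{k,i}\to0,\quad \zeta_k\in\mathfrak m,\quad\zeta_k\to0.
\]
All these maps tend to the identity, and $g_k$ and the $\exp(t_{k,i}\xi_i)$ preserve $X$ on a fixed ball around $x$. So $\exp(\zeta_k)$ preserves $X$ on a smaller fixed ball. If infinitely many $\zeta_k$ were nonzero, a limit point of $\zeta_k/\|\zeta_k\|$ would be a nonzero element of $\mathfrak m$ tangent to $X$ near $x$, by Lemma~\ref{lem:limit}. This contradicts maximality, so $\zeta_k=0$ for large $k$. As the ratio of $g_k$ is not $1$, one of the $\xi_i$ has $\lambda(\xi_i)\ne0$. Call it $\xi$, and let $U$ be a ball around $x$ on which it is tangent to $X$.

Let $u\in U$ be a corner, and take a zoom at $u$. For large $k$, the field $O_k^{-1}\circ\xi\circ f_k$, which is a multiple of the pull-back of $\xi$, is tangent to the model $M$ on the window. These fields converge to the constant field $O^{-1}\xi(u)$. By Lemma~\ref{lem:limit}, $O^{-1}\xi(u)\in V_y(M)$. For large $k$ we have $V_y(M)\subset V_{y_k}(M)$, and the latter space is trivial because $u$ is a corner of $X$. Hence $u$ is the unique zero of $\xi$. This proves the compact case.

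In general, put $X_0=X$, $P_i=\overline{X_i}$ and $X_{i+1}=P_i\setminus X_i$. Applying the same operations to the models shows that all these sets are of finite type over both groups. So the $P_i$ form a decreasing sequence of finite unions of polytopes. Suppose that $P_{i+1}$ is nonempty and has the same dimension as $P_i$. Then the two sets coincide in some open set that meets them. There $X_i$ and $X_{i+1}$ are disjoint dense $G_\delta$ subsets of $P_i$, contrary to Baire's theorem. Thus $P_{n+1}=\emptyset$, and $X=P_0\setminus(P_1\setminus(P_2\setminus\cdots))$ is polyhedral.
\end{proof}

We now turn to the question at the end of \cite{CLR15}. Let $\alpha$ be a non-real root of $x^3-x^2-x-1$. Up to similarity, the Rauzy fractal is
\[
\mathcal R=\Big\{\sum_{i\ge0}u_i\alpha^i : u_i\in\{0,1\},\ u_iu_{i+1}u_{i+2}=0\text{ for all }i\Big\}\subset\mathbb C .
\]

\begin{corollary}\label{cor:rauzy}
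If $\mathcal R$ is of finite type over $\Gamma$, then $\Gamma$ contains $|\alpha|^k$ for some $k\ge1$. In particular, no GDIFS as in Lemma~\ref{lem:neighbours} generates $\mathcal R$ with ratios that are powers of a number $\rho$ such that $\log\rho/\log|\alpha|\notin\Q$.
\end{corollary}

\begin{proof}
The set $\mathcal R$ is generated by a GDIFS with maps $z\mapsto\alpha z$ and $z\mapsto\alpha z+1$. The maps $S_w^{-1}S_{w'}$ of Lemma~\ref{lem:neighbours} are translations by numbers $\sum_{i=1}^k d_i\alpha^{-i}$ with $d_i\in\{-1,0,1\}$. These are algebraic integers of $\Q(\alpha)$. They are bounded because the pieces are close, and their real conjugates are bounded because the real root exceeds $1$. So they are finite in number, and $\mathcal R$ is of finite type over $|\alpha|^\Z$. The boundary of $\mathcal R$ has Hausdorff dimension $1.093\ldots$ \cite{IK91}, so $\mathcal R$ is not polyhedral, and Theorem~\ref{thm:ft} applies.
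\end{proof}

\section{If the bases are Pisot numbers, the common sets can be classified}\label{sec:pisot}

A \emph{Pisot number} is an algebraic integer $\beta>1$ whose other conjugates have modulus less than $1$. Integers $b\ge2$ are included. Note that $\Q(\beta^p)=\Q(\beta)$ for all $p\ge1$. For a sequence of digits $u=u_1u_2\cdots$, put $\val_\beta(u)=\sum_{i\ge1}u_i\beta^{-i}$. For a digit $a$, put $S_a(x)=(x+a)/\beta$.

\begin{definition}
A set $X\subset\R^n$ is \emph{$\beta$-acceptable} if $X=\val_\beta(L)$, where $D\subset\Q(\beta)^n$ is finite and $L\subset D^\omega$ is $\omega$-regular, that is, accepted by a B\"uchi automaton. Two Pisot numbers have the \emph{same support} if they generate the same field and are divisible by the same prime ideals of that field.
\end{definition}

Acceptable sets are bounded. They include the $\beta$-directed sets with digits in $\Q(\beta)^n$. They also include the bounded $\beta$-recognizable sets of \cite{CLR15}, since the finitely many integer parts can be absorbed in the first digit.

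\begin{theorem}\label{thm:pisot}
Let $\beta,\gamma$ be independent Pisot numbers, and let $F=\Q(\beta)\cap\Q(\gamma)$.
\begin{enumerate}
\item Let $X\subset\R^n$ be compact or, more generally, both an $F_\sigma$ and a $G_\delta$. Then $X$ is $\beta$- and $\gamma$-acceptable if and only if it is polyhedral over $F$. If $X$ is compact and nonempty, this is also equivalent to being $\beta$- and $\gamma$-directed with integer digits.
\item If $\beta$ and $\gamma$ do not have the same support, the first equivalence holds for all subsets of $\R^n$.
\item If they have the same support, some countable dense subset of $[0,1]$ is $\beta$- and $\gamma$-acceptable.
\end{enumerate}
\end{theorem}

We use the closure of $\omega$-regular languages under Boolean operations, products and projections \cite{PP04}. We also use a classical property of a Pisot number $\beta$:
\begin{itemize}
\item[$(*)$] if $E\subset\Q(\beta)$ is finite, a bounded interval contains only finitely many sums $\sum_{i=0}^k e_i\beta^i$ with $k\ge0$ and $e_i\in E$.
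\end{itemize}
Indeed, once denominators are cleared, these sums are algebraic integers with bounded conjugates. The next lemma is close to results of \cite{Fro92,CLR15}.

\begin{lemma}\label{lem:acc}
Let $\beta$ be a Pisot number.
\begin{enumerate}
\item A $\beta$-acceptable set is of finite type over $\beta^\Z$, with charts $u\mapsto(u+b)/\beta^m$, $b\in\Q(\beta)^n$.
\item A polytope $P$ with vertices in $\Q(\beta)^n$ is $\beta$-directed with integer digits. Moreover, $\val_\beta^{-1}(P)\cap D^\omega$ is $\omega$-regular for every finite $D\subset\Q(\beta)^n$.
\item The $\beta$-acceptable sets are closed under finite unions, differences, products, and images under affine maps defined over $\Q(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets of values of the words accepted from the various states satisfy \eqref{eq:att}. Apply $(*)$ and Lemma~\ref{lem:neighbours}.

(2) Let $c\ge\beta$ be an integer such that $D\subset[-c,c]^n$ and $P\subset Q:=[-c/(\beta-1),c/(\beta-1)]^n$. For $w\in D^k$ put $N_w=S_w^{-1}(P)\cap Q$. The polytope $P$ is defined by finitely many linear inequalities $\ell(x)\le s$ over $\Q(\beta)$, and $S_w^{-1}(P)$ by the inequalities
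\[
\ell(x)\le\beta^ks-\sum_{i=1}^k\ell(w_i)\beta^{k-i}.
\]
By $(*)$, only finitely many of these are neither always true nor always false on $Q$. So there are finitely many sets $N_w$. Since $S_a(Q)\subset Q$, we have $N_{wa}=S_a^{-1}(N_w)\cap Q$. Also, $\val_\beta(u)\in P$ exactly when $N_w\ne\emptyset$ for all prefixes $w$ of $u$. This gives the automaton. For $D=\{-c,\dots,c\}^n$ we have $Q=\bigcup_aS_a(Q)$, hence $N_w=\bigcup_aS_a(N_{wa})$. The nonempty $N_w$, among which is $P$, thus form the attractor of a GDIFS.

(3) Unions, products and affine images are handled digit by digit. Applying (2) to the diagonal of a large cube in $\R^{2n}$ shows that the relation $\val_\beta(u)=\val_\beta(u')$ is $\omega$-regular for any two digit sets. By projection, $\val_\beta^{-1}(X)\cap D^\omega$ is $\omega$-regular for every acceptable $X$ and every $D$. Closure under differences follows.
\end{proof}

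For sets that are not closed we cannot pass to limits of symmetries. The next lemma takes the place of that step.

\begin{lemma}\label{lem:periods}
Suppose that $\beta$ and $\gamma$ do not have the same support. Let $X$ be $\beta$- and $\gamma$-acceptable, and let $U$ be a neighbourhood of a corner $x$. Then no sufficiently small nonzero translation preserves $X$ on $U$.
\end{lemma}

\begin{proof}
We may assume that $U$ is a rational cube containing $x+[-3\varepsilon,3\varepsilon]^n$, with $\varepsilon>0$ rational. Let $T$ be the set of $t\in[-\varepsilon,\varepsilon]^n$ such that translation by $t$ preserves $X$ on $U$. We show that $T$ is finite. By Lemma~\ref{lem:acc}, $T$ is acceptable in both bases. Fix an automaton for $T$ in base $\beta$, and let $q$ be an accessible final state that lies on a cycle.

Suppose that two cycles $c,c'$ at $q$ give maps $S_c,S_{c'}$ with different fixed points. Taking powers, we may assume that the cycles have the same length $p$. Concatenating them freely shows that $T$ contains all the points $t_0+v\sum_{i\ge1}\epsilon_i\beta^{-pi}$ with $\epsilon_i\in\{0,1\}$, for some $t_0\in T$ and $v\ne0$. Translation by an element of $T-T$ preserves $X$ on $x+[-\varepsilon,\varepsilon]^n$. By its greedy expansion in base $\beta^p$, each small $s>0$ is a sum of $\lceil\beta^p\rceil$ numbers of the form $\sum\epsilon_i\beta^{-pi}$, each at most $s$. So all small translations in the direction $v$ preserve $X$ on a fixed neighbourhood of $x$. This is impossible at a corner.

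Hence all cycles at $q$ fix one point $z_q\in\Q(\beta)^n$. Then $T$ is the set of points $S_w(z_q)$, where $q$ is such a state and $w$ is a path from an initial state to $q$. In particular $T\subset N^{-1}\Z[1/\beta]^n$ for some integer $N$. In the same way, $T\subset N'^{-1}\Z[1/\gamma]^n$.

Assume that $T$ is infinite. Then some $t\in T$ has a shortest representation $S_w(z_q)$ in which $w$ contains a cycle, say $w=w_1cw_2$ with $c$ of length $p\ge1$. The points $t_j=S_{w_1}S_c^jS_{w_2}(z_q)$ lie in $T$, and $t_0\ne t_1$ by minimality. For all $j\ge0$,
\[
\beta^{-pj}(t_0-t_1)=t_j-t_{j+1}\in N'^{-1}\Z[1/\gamma]^n .
\]
Thus $\beta^p\in\Q(\gamma)$, so $\beta\in\Q(\gamma)$, and a prime ideal of $\Q(\gamma)$ that does not divide $\gamma$ cannot divide $\beta$. By symmetry, $\beta$ and $\gamma$ have the same support, a contradiction.
\end{proof}

\begin{prop}\label{prop:fewcorners}
If the independent Pisot numbers $\beta,\gamma$ do not have the same support, then a $\beta$- and $\gamma$-acceptable set $X$ has finitely many corners.
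\end{prop}

\begin{proof}
Let $x\in\overline X$, and take $U$ and the homotheties $g_k$ from Lemma~\ref{lem:sym}. It suffices to show that $U$ contains at most one corner. Let $u\in U$ be a corner.

Let $g'_l\to\mathrm{id}$ be any homotheties of ratio different from $1$ that preserve $X$ on a fixed neighbourhood of $u$. The commutator of $g_k$ and $g'_l$ is a translation, which is trivial only if the two centres coincide. As $k,l\to\infty$, it tends to the identity and preserves $X$ on a fixed neighbourhood of $u$. By Lemma~\ref{lem:periods}, $g_k$ and $g'_l$ have the same centre for all large $k$ and $l$. Taking $g'_l=g_l$, we see that the $g_k$ eventually have a common centre $c$.

Now take a zoom at $u$, and fix $i$ with $f_i(\Omega)\subset U$. For each $j$, the map $\psi=f_if_j^{-1}$ preserves $X$ on the neighbourhood $f_j(\Omega)$ of $u$ and sends it into $U$. So we may take $g'_l=\psi^{-1}g_l\psi$, which gives $\psi^{-1}(c)=c$. Therefore $f_j^{-1}(c)=y_j+(c-u)/\rho_j$ does not depend on $j$. Since $\rho_j\to0$, this forces $u=c$.
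\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pisot}]
By Lemma~\ref{lem:acc}, a set that is polyhedral over $F$ is acceptable in both bases, and it is directed with integer digits if it is compact and nonempty.

Conversely, let $X$ be acceptable in both bases. It has finitely many corners, by Theorem~\ref{thm:ft} in case (1) and by Proposition~\ref{prop:fewcorners} in case (2). Take a zoom at a corner $x$, with charts $f_k(u)=(u+b_k)/\beta^{m_k}$. For large $k$, the point $x$ is the only corner of $X$ in $f_k(\Omega)$, so $y_k$ is the only corner of the model in $\Omega$. Hence $y_k=\beta^{m_k}x-b_k$ is eventually constant, and $x\in\Q(\beta)^n$. Likewise $x\in\Q(\gamma)^n$. Lemma~\ref{lem:corners} now gives (1) and (2).

For (3) we adapt the example of \cite{BBB10}. Let $\mathcal O$ be the ring of integers of the common field, and let $Y=\mathcal O[1/\beta]\cap[0,1]=\mathcal O[1/\gamma]\cap[0,1]$. For $x_0\in Y$, put $d_k=\lfloor\beta x_{k-1}\rfloor$ and $x_k=\beta x_{k-1}-d_k$. For large $k$, the number $x_k$ lies in $\mathcal O$ and its conjugates are bounded by a constant depending only on $\beta$. So it lies in a fixed finite set. Since $x_0=\sum_{i<k}d_i\beta^{-i}+(d_k+x_k)\beta^{-k}$, there is a finite set $D\subset\mathcal O$ with $Y=\val_\beta(D^*0^\omega)\cap[0,1]$. Thus $Y$ is $\beta$-acceptable and, by symmetry, $\gamma$-acceptable.
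\end{proof}

\section{If the digits are arbitrary, the dimension is still an integer}\label{sec:dim}

From now on nothing is assumed about digits or overlaps.

\begin{theorem}\label{thm:dim}
Let $\beta,\gamma>1$ be independent real numbers, and let $X\subset\R^n$ be $\beta$- and $\gamma$-directed. Let $d$ be the largest dimension of a simplex contained in $X$. Then $X$ is covered by countably many flats of dimension $d$. In particular, its Hausdorff dimension is $d$.
\end{theorem}

Independence is used only in the following lemma.

\begin{lemma}\label{lem:cone}
If $Y$ is $\beta$- and $\gamma$-directed, there is a ball $N$, centred at a point $o\in Y$, such that $Y\cap N$ is the intersection of $N$ with a cone of apex $o$.
\end{lemma}

\begin{proof}
The support function of a compact set is differentiable almost everywhere. So some linear form has a unique maximum point $o$ on $Y$ and a unique maximum point $m_u$ on each set $K_u$ of both systems.

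Consider the system in base $\beta$. For a set $J$ of vertices, let $G_J$ be the germ at $0$ of $\bigcup_{u\in J}(K_u-m_u)$. The germ of $Y-o$ is one of the $G_J$. By \eqref{eq:att}, $G_J=\beta^{-1}G_{\sigma(J)}$, where $\sigma(J)$ is the set of ends of the edges $e\colon u\to v$ with $u\in J$ and $m_u=S_e(m_v)$. The sequence $\sigma^j(J)$ is ultimately periodic, so $G_J=\beta^{-p}G_J$ for some $p\ge1$.

The same holds for $\gamma$. Hence, on some ball $N$ centred at $o$, the set $Y$ is preserved by the homotheties with centre $o$ and ratios $\beta^{-p}$ and $\gamma^{-q}$. The numbers $\beta^{-pi}\gamma^{qj}$ with $i,j\ge0$ are dense in $\R_{>0}$, and $Y$ is closed. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Call a set \emph{small} if it is covered by countably many flats of dimension $d$. For a compact set $K$, let $K^*$ be the closed set of points of $K$ with no small relative neighbourhood. The set $K\setminus K^*$ is small, and the operation $*$ commutes with finite unions and homotheties. Assume that $X$ is not small. Then $Y=X^*$ is nonempty and has no small nonempty relatively open subset. It is directed in both bases, because the nonempty $K_u^*$ satisfy \eqref{eq:att} for a subgraph. Below, $K_u$ refers to this new system in base $\beta$. Take $o$ and $N$ from Lemma~\ref{lem:cone}.

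Let $L$ be a flat, possibly empty (of dimension $-1$). For a set $Z$, let $Z_L$ be the set of $z\in Z\setminus L$ such that $Z$ contains a neighbourhood of $z$ in $\aff(L\cup\{z\})$. We say that $Z$ is \emph{$L$-ruled} if $Z_L$ is not small. We need two observations.

\emph{(a) If an $L$-ruled set $Z$ is covered by countably many closed sets $Z^i$, one of them is $L$-ruled.} Otherwise all the $Z^i_L$ lie in a countable union of $d$-dimensional flats $A_j$. Let $z\in Z_L$. By Baire's theorem, a nonempty open subset of $\aff(L\cup\{z\})$ lies in one $Z^i_L$, and a smaller one lies in one $A_j$. Then $z\in A_j$. So $Z_L$ is small, a contradiction.

The set $Y\cap N$ is $\emptyset$-ruled. Let $m$ be the largest dimension of a flat $L$ for which it is $L$-ruled. Then $X$ contains a simplex of dimension $m+1$, so $m+1\le d$.

\emph{(b) If $Y\cap N$ is $L$-ruled and $\dim L=m$, then $o\in L$.} Otherwise $L'=\aff(L\cup\{o\})$ has dimension $m+1$ and is small. For $z\in(Y\cap N)_L\setminus L'$, the flat $\aff(L\cup\{z\})$ is a hyperplane of $\aff(L'\cup\{z\})$ that misses $o$. Dilating from $o$ shows that $z\in(Y\cap N)_{L'}$. So $Y\cap N$ is $L'$-ruled, contrary to the choice of $m$.

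The set $Y\cap N$ is a countable union of pieces contained in $N$. By (a), there is such a piece $S_w(K_u)$ for which $K_u$ is $L$-ruled for some $L$ of dimension $m$. Choose one for which the set of vertices reachable from $u$ is minimal. Let $A$ be the compact set of points coded by the paths from $u$ that stay in the strongly connected component of $u$. The rest of $K_u$ is covered by countably many pieces $S_{w'}(K_v)$ such that $u$ is not reachable from $v$. By minimality none of them is $L$-ruled. By (a), $A$ is $L$-ruled, and in particular it is not small.

For every cycle $c$ at $u$, including the empty one, the set $S_wS_c(K_u)\subset Y\cap N$ is $S_wS_c(L)$-ruled. By (b), the parallel flats $S_wS_c(L)$ all contain $o$. Hence $L\ne\emptyset$ and $S_c(L)=L$ for all $c$. Fix $z\in L$. Every path from $u$ within its component extends to a cycle at $u$, so every point of $A$ is a limit of points $S_c(z)$. Thus $A\subset L$ is small, a contradiction.
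\end{proof}

\section{If the bases are coprime, no separation is needed}\label{sec:coprime}

For a finite set $D$, let $\Fin_\beta(D)=\{\sum_{i=1}^kd_i\beta^{-i}: k\ge1,\ d_i\in D\}$.

\begin{definition}
Two reals $\beta,\gamma>1$ are \emph{coprime} if $\Fin_\beta(D)\cap\Fin_\gamma(D)$ is finite for every finite set $D\subset\R$.
\end{definition}

\begin{theorem}\label{thm:coprime}
Let $\beta,\gamma>1$ be coprime. A nonempty subset of $\R^n$ is $\beta$- and $\gamma$-directed if and only if it is a finite union of polytopes.
\end{theorem}

Before the proof, we show that the hypothesis is often satisfied.

\begin{prop}\label{prop:coprime}
The numbers $\beta,\gamma>1$ are coprime in each of these cases:
\begin{enumerate}
\item $\beta$ is transcendental over $\Q(\gamma)$;
\item both are algebraic, and $\max(|\beta|_v,|\gamma|_v)$ is at least $1$ at every finite place $v$ of $\Q(\beta,\gamma)$ and greater than $1$ at every infinite place.
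\end{enumerate}
\end{prop}

Case (2) includes integers with no common factor, rationals with coprime numerators, and an integer together with an algebraic unit.

\begin{proof}
Taking coordinates in a basis of the $\Q(\beta,\gamma)$-span of $D$ and clearing denominators, we may assume that $D\subset\Z[\beta,\gamma]$. Let $x\in\Fin_\beta(D)\cap\Fin_\gamma(D)$.

In case (1), the digits are polynomials in $\beta$ over $\Q(\gamma)$, of degree at most $N$, say. As $x\in\Fin_\gamma(D)$, it is also such a polynomial. It therefore equals the polynomial part of its expansion $\sum d_i\beta^{-i}$, which depends only on the first $N$ digits.

In case (2), use at each place the expansion in the base of larger absolute value. This gives $|x|_v\le\max_{d\in D}|d|_v$ at the finite places, and a bound independent of $x$ at the infinite ones. So $x$ lies in a fixed fractional ideal and has bounded conjugates.
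\end{proof}

A \emph{normal} to $X$ at $x\in X$ is a vector $\theta\ne0$ such that $\dist(x+\theta,X)=|\theta|$. The next lemma says that a point having a normal has a finite expansion, up to a vector orthogonal to that normal.

\begin{lemma}\label{lem:normal}
Let $X$ be $\beta$-directed. There are a finite set $D\subset\R^n$ and a finite family $\mathcal V$ of vector subspaces such that, whenever $\theta$ is a normal at $x\in X$, we have $x\in\Fin_\beta(D)+W$ for some $W\in\mathcal V$ orthogonal to $\theta$.
\end{lemma}

\begin{proof}
Let $h_u$ be the maximum of $\langle\theta,\cdot\rangle$ on $K_u$. Call an edge $e\colon u\to v$ \emph{optimal} if this maximum is attained on $S_e(K_v)$. There is $\delta>0$ such that $\langle\theta,\cdot\rangle\le h_u-\delta$ on $S_e(K_v)$ for all the other edges. Select one optimal edge out of each vertex, and let $m_u\in K_u$ be the point coded by following the selected edges from $u$. Along a selected edge $u\to v$ we have $h_u-\langle\theta,m_u\rangle=(h_v-\langle\theta,m_v\rangle)/\beta$, so $\langle\theta,m_u\rangle=h_u$ for all $u$. Let $W$ be spanned by the vectors $m_u-S_e(m_v)$ with $e\colon u\to v$ optimal. It is orthogonal to $\theta$. The points $m_u$ and the space $W$ depend only on the sets of selected and optimal edges, so they range over finite sets as $\theta$ varies. Let $\mathcal V$ consist of these spaces, and $D$ of all $a_e$ and all $a_e+m_u$.

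Let $e_1e_2\cdots$ code $x$, let $u_k$ be the end of $e_k$, and put $y_k=S_{e_1\cdots e_k}(m_{u_k})$. Then $y_k\in X\cap\Fin_\beta(D)$ and $|y_k-x|\le\Delta\beta^{-k}$, where $\Delta$ bounds the diameters of the $K_u$. Since $\theta$ is a normal, $2\langle\theta,y_k-x\rangle\le|y_k-x|^2$. If $e_{k+1}$ is not optimal, then $\langle\theta,y_k-x\rangle\ge\delta\beta^{-k}$, whence $2\delta\le\Delta^2\beta^{-k}$. So $e_{k+1}$ is optimal for all large $k$. For those $k$ we have $y_{k+1}-y_k\in W$, and therefore $x\in y_k+W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
One direction is in Facts~\ref{facts}. Let $X$ be directed in both bases, and let $\theta$ be a normal at $x$. Lemma~\ref{lem:normal} gives spaces $W$ and $W'$ for the two bases, both orthogonal to $\theta$ and taken from finite families. In $\R^n/(W+W')$, each coordinate of $x$ has a finite expansion in both bases, over a fixed finite digit set. By coprimality, the coset $x+W+W'$ has only finitely many possible values. We have thus found a finite family $\mathcal A$ of proper flats such that, for each normal $\theta$ at a point $x$, some $A\in\mathcal A$ contains $x$ and is orthogonal to $\theta$.

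Choose finitely many hyperplanes such that each $A\in\mathcal A$ is an intersection of some of them. Let $\sigma$ be a cell and $x_0\in X\cap\sigma$. Suppose that there are points $c\in\sigma\setminus X$ arbitrarily close to $x_0$. Let $x$ be a point of $X$ nearest to such a $c$. Then $c-x$ is a normal at $x$, so it is orthogonal to some $A\in\mathcal A$ containing $x$. Now $|x-x_0|\le2|c-x_0|$ and $\mathcal A$ is finite, so $x_0\in A$ if $c$ is close enough to $x_0$. Then $\sigma\subset A$, so $c-x$ is both parallel and orthogonal to $A$. This is absurd. Hence $X\cap\sigma$ is open and closed in $\sigma$, and $X$ is a union of cells.
\end{proof}

\section{If two integer bases have a common factor, polyhedrality fails}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $b_1,b_2\ge2$ be integers with a common prime factor. There is a compact set $X\subset\R$ with infinitely many connected components that is both $b_1$-directed and $b_2$-directed.
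\end{theorem}

Together with Theorem~\ref{thm:coprime}, this settles the case of integer bases in every dimension. For $n>1$, take the product of $X$ with a point.

\begin{corollary}
Let $n\ge1$, and let $b_1,b_2\ge2$ be integers. Every subset of $\R^n$ that is $b_1$- and $b_2$-directed is a finite union of polytopes if and only if $\gcd(b_1,b_2)=1$.
\end{corollary}

The set $X$ will be an interval with a very sparse sequence of gaps removed. In each base, one directed set will cover the immediate surroundings of the gaps, and another will cover the rest. We begin with the second one, which needs no arithmetic. The idea is that the digits of a real translation can pass an infinite list of instructions to a fixed finite graph.

\begin{lemma}\label{lem:mask}
For each integer $b\ge2$ there is a constant $C$ with the following property. Let $G_1,G_2,\ldots\subset[0,1]$ be open intervals whose lengths are at most $1/C$ and decrease to $0$. Let $z$ be a point such that $G_l\subset B(z,|G_k|/2)$ whenever $l>k$. Then some $b$-directed set $M\subset[-2,3]$ misses every $G_k$ and contains every $x\in[0,1]\setminus\{z\}$ such that $\dist(x,G_k)>C|G_k|$ for all $k$.
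\end{lemma}

\begin{proof}
\emph{The graph.} Let $\mathcal S=\{1,\dots,16\}$ and $\Sigma=\mathcal S\cup\{\full,\halt\}$. We claim that if $B$ is a large power of $b$, there is a map $\lambda\colon\mathcal S\times\Z\to\Sigma$ with this property:
\begin{itemize}
\item[(U)] given at most $38$ distinct pairs $(q_i,r_i)\in\mathcal S\times\{0,\dots,2B-1\}$ and any labels $\sigma_i\in\Sigma$, there is $s\in\{0,\dots,B-1\}$ with $\lambda(q_i,r_i-s)=\sigma_i$ for all $i$.
\end{itemize}
Choose the values of $\lambda$ independently and uniformly. For given pairs and labels, we can find at least $B/38^2$ values of $s$ for which the sets $\{(q_i,r_i-s)\}_i$ are pairwise disjoint. The probability that no $s$ works is thus at most $(1-18^{-38})^{B/38^2}$. The number of choices of pairs and labels is polynomial in $B$, which proves the claim.

Consider the system in base $B$ with vertex set $\mathcal S\cup\{\full\}$ and the following edges. For $q\in\mathcal S$ and $0\le a<B$, there is an edge $q\to\lambda(q,a)$ with digit $a$, unless $\lambda(q,a)=\halt$. The vertex $\full$ has a loop for each digit $0\le a<B$. Each $q\in\mathcal S$ has an outgoing edge, by (U) for the pair $(q,B-1)$ and the label $\full$. We have $K_q\subset K_\full=[0,1]$. Put $C=2B$.

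\emph{The targets.} Define $m_k\ge1$ by $B^{-m_k-1}<|G_k|\le B^{-m_k}$. For $j\ge0$ and $h\in\Z$, put
\[
I(j,h)=B^{-j}[h,h+2],\qquad H_j(x)=\{h: x\in I(j,h)\}.
\]
Each $H_j(x)$ consists of two or three consecutive integers. For $j\ge1$, let $F_j$ be the set of $h$ such that $I(j,h)$ meets some $G_k$ with $m_k\ge j$. By hypothesis, these $G_k$ are covered by two intervals of length $B^{-j}$. So $F_j$ lies in two blocks of four consecutive integers, and $T_j=F_j+\{-2,\dots,2\}$ has at most $16$ elements. Put $T_0=\{-2,-1,0,1\}$.

Let $E$ be the set of points that $M$ has to contain. Each $x\in E$ is at positive distance from $\bigcup G_k$. So there is a least $j=j(x)\ge1$ with $H_j(x)\cap F_j=\emptyset$, and $H_i(x)\subset T_i$ for all $i<j(x)$. The points with $j(x)=j$ lie in at most $16$ intervals $I(j-1,h)$. They therefore give at most $N$ different sets $H_j(x)$, where $N$ depends only on $B$. List these sets as $H_j^1,\dots,H_j^N$, padding the list with empty sets.

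\emph{The translations.} Fix $\nu\le N$. Let $\sigma_0\colon T_0\to\mathcal S$ be injective. For $j\ge1$, define $\sigma_j\colon T_j\cup H^\nu_j\to\Sigma$ as follows. Put $\sigma_j(h)=\halt$ if $I(j,h)$ meets some $G_k$ with $m_k=j$. Put $\sigma_j(h)=\full$ if $h\in H_j^\nu$. These cases are exclusive, since $H_j^\nu$ misses $F_j$. Give the remaining $h$ distinct values in $\mathcal S$. By (U), there is $s_j\in\{0,\dots,B-1\}$ such that
\begin{equation}\label{eq:advice}
\lambda\big(\sigma_{j-1}(h'),\,h-Bh'-s_j\big)=\sigma_j(h)
\end{equation}
whenever $\sigma_{j-1}(h')\in\mathcal S$, $\sigma_j(h)$ is defined, and $0\le h-Bh'<2B$. Indeed, there are at most $19$ values of $h$ and two values of $h'$ for each, and the pairs $(\sigma_{j-1}(h'),h-Bh')$ are distinct. Put $\tau_j=\sum_{i>j}s_iB^{j-i}\in[0,1]$ and
\[
M_\nu=\bigcup_{h\in T_0}\big(K_{\sigma_0(h)}+h+\tau_0\big),\qquad M=M_1\cup\dots\cup M_N\subset[-2,3].
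\]
The set $M$ is $b$-directed, by Facts~\ref{facts}.

\emph{Verification.} Let $J(j,h)=B^{-j}[h+\tau_j,h+\tau_j+1]\subset I(j,h)$. The interval $J(j-1,h')$ is subdivided into the intervals $J(j,Bh'+s_j+a)$ with $0\le a<B$. Thus $x\in M_\nu$ if and only if there are nested intervals $J(j,h_j)$ containing $x$, with $h_0\in T_0$, such that the digits $h_j-Bh_{j-1}-s_j$ label an infinite path from $\sigma_0(h_0)$. By \eqref{eq:advice}, reading these digits leads to $\sigma_0(h_0),\sigma_1(h_1),\dots$ in turn, as long as these labels are defined and until $\full$ or $\halt$ is met.

If $x\in G_k$, then $h_j\in F_j$ for $1\le j\le m_k$. These labels are defined, none is $\full$, and the last is $\halt$. So there is no infinite path, and $x\notin M_\nu$.

If $x\in E$, let $j=j(x)$, and choose $\nu$ with $H_j^\nu=H_j(x)$. Take any nested intervals $J(i,h_i)$ containing $x$. The labels $\sigma_i(h_i)$ are defined for $i\le j$, and the last is $\full$. None is $\halt$, because $\dist(x,G_k)>2B^{-m_k}$ for all $k$. So the path reaches $\full$, and $x\in M_\nu$.
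\end{proof}

We now look for endpoints of gaps that suit both bases. Let $\pi$ be a prime dividing $b_1$ and $b_2$. Choose a power $R>16$ of $\pi$, and powers $B_1,B_2$ of $b_1,b_2$, such that $B_i=RC_i$ with $C_i$ an integer prime to $\pi$. Write $\|\cdot\|$ for the distance to $\Z$. For $A\ge1$, call $p\in R^{-A}\Z$ \emph{$A$-good} if $\|B_i^jp\|\ge2/R$ for $i=1,2$ and $0\le j<A$.

\begin{lemma}\label{lem:good}
For every $s\in R^{-A}\Z$ there is $p\in(0,1)$ such that $p$ and $s-p$ are $A$-good.
\end{lemma}

\begin{proof}
Write $p=m/R^A$ with $0\le m<R^A$. We choose $m$ modulo $R^l$ for $l=1,\dots,A$ in turn. Modulo $1$, the four numbers $B_i^{A-l}p$ and $B_i^{A-l}(s-p)$ depend only on $m$ modulo $R^l$. As $m$ runs through the $R$ lifts of its class modulo $R^{l-1}$, each of them runs through $R$ equally spaced points of $\R/\Z$, because $C_i$ is prime to $R$. At most four of these points are at distance less than $2/R$ from $0$. So at most $16<R$ lifts are excluded.
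\end{proof}

\begin{lemma}\label{lem:edge}
Let $i\in\{1,2\}$. There is a $b_i$-directed set $K\subset[-1,1]$ such that, for every $A$-good $p\in(-1,1)$, the set $K$ contains $[p-B_i^{-A-1},p]$ and misses $(p,p+B_i^{-A-1})$.
\end{lemma}

\begin{proof}
Write $B=B_i$. Define the $B$-directed set $K_0\subset[0,1]$ by
\[
K_0=\frac{[0,1]+B-1}{B}\ \cup\ \bigcup_{a=1}^{B-2}\frac{K_0+a}{B},
\]
and put $K=K_0\cup(K_0-1)$. The set $K_0$ consists of the numbers having an expansion in base $B$ with no digit $0$ before the first digit $B-1$, if there is one. As $B\ge R$, the fractional part of an $A$-good number has an expansion $d_1\cdots d_A$ with all $d_j\in\{2,\dots,B-2\}$. The two intervals of the statement correspond to the prefixes $d_1\cdots d_{A-1}(d_A-1)(B-1)$ and $d_1\cdots d_A0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $t=\sum_{j\ge1}R^{-j!}$, let $t_k$ be the $k$th partial sum, and let $\ell_k=t-t_k$. By Lemma~\ref{lem:good}, there is $p_k\in(0,1)$ such that $p_k$ and $t_k-p_k$ are $k!$-good. Define
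\[
G_k=(p_k,\ p_k+\ell_k)=\big(p_k,\ t-(t_k-p_k)\big).
\]
Let $C$ be the larger of the constants of Lemma~\ref{lem:mask} for $b_1$ and $b_2$, and let $\eta_k=\max(B_1,B_2)^{-k!-1}$. Since $\ell_k<2R^{-(k+1)!}$, we have $\ell_k/\eta_k\to0$. We can therefore choose an infinite set $\mathcal K$ of indices along which $p_k$ converges to a point $z$, $C\ell_k\le\eta_k$, and the $G_k$ satisfy the hypotheses of Lemma~\ref{lem:mask} for both bases. Put
\[
X=[-2,3]\setminus\bigcup_{k\in\mathcal K}G_k .
\]

Fix $i\in\{1,2\}$, and take $K$ and $M$ from Lemmas~\ref{lem:edge} and~\ref{lem:mask} for the base $b_i$. Apply Lemma~\ref{lem:edge} to $p_k$ and to $t_k-p_k$. It shows that the $b_i$-directed set $H=K\cup(t-K)\subset[-1,2]$ misses $G_k$ and contains the two closed intervals of length $\eta_k$ adjacent to $G_k$, for every $k\in\mathcal K$. Being closed, $H$ also contains $z$. Every other point of $X\cap[0,1]$ lies in $M$, and $M$ misses the $G_k$. Hence
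\[
X=[-2,0]\cup[1,3]\cup H\cup M
\]
is $b_i$-directed. Finally, the endpoints of each $G_k$ lie in $H\subset X$, and the lengths $\ell_k$ are distinct. So the $G_k$ are infinitely many distinct gaps of $X$.
\end{proof}

\section{Further work}

With arbitrary digits, we have a complete answer for integer bases, and a positive answer for all pairs of reals outside a countable union of algebraic curves (Proposition~\ref{prop:coprime}). We do not have a complete list of the real pairs for which polyhedrality holds. For instance, Proposition~\ref{prop:coprime} does not apply to $(1+\sqrt5)/2$ and $1+\sqrt2$. We do not know whether the conclusion of Theorem~\ref{thm:pisot}~(1) has an analogue for this pair when the digits are arbitrary reals.

The graphs in Section~\ref{sec:counter} have several vertices. Whether two homogeneous IFSs can give a counterexample, necessarily without the open set condition on the line, is not decided here.

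Finally, Corollary~\ref{cor:rauzy} assumes that the competing description of the Rauzy fractal is of finite type, and Theorem~\ref{thm:pisot} concerns only bounded sets. It would be interesting to remove the first restriction and to find the right statement without the second.

\end{document}
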